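\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\Cov}{Cov}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\JJ{\mathcal{J}}
\def\FF{\mathcal{F}}
\def\TT{\mathcal{T}}
\def\mm{\mathfrak{m}}
\def\nn{\mathfrak{n}}
\def\Nb{\mathbf{N}}
\def\Qb{\mathbf{Q}}
\def\Zb{\mathbf{Z}}

\begin{document}

\begin{center}
{\Large\bf Weighted Hurwitz numbers for Macdonald polynomials:\\[4pt]
paths, coverings and positivity}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the hypergeometric $\tau$-functions that generate weighted Hurwitz numbers, Schur functions are replaced by Macdonald polynomials and contents by $(q,t)$-contents. The resulting series is expanded in a basis of products of one-row Hall-Littlewood functions and its dual. Its coefficients are shown to be polynomials with nonnegative integer coefficients in $b=(q-t)/(t-1)$, $\gamma=t-1$, $t^{-1}$ and the Taylor coefficients of the weight generating function. Combinatorially, they count monotone paths on perfect matchings with explicit weights. Geometrically, they are weighted counts of branched coverings by surfaces that need not be orientable. The shortest paths to the identity give the matrix of the operator $\nabla$, which implies that the associated deformation of the class algebra has integral structure constants. Harnad's theorems on quantum Hurwitz numbers are the case $b=\gamma=0$. The line $\gamma=0$ gives the $b$-Hurwitz numbers of Chapuy and Do\l\k{e}ga, and the line $b=0$ gives the center of the Hecke algebra.
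\end{abstract}

\tableofcontents

\section{Introduction: deformations of weighted Hurwitz numbers}

A weight generating function $G$ determines, through a content product, a diagonal double Schur function series that is a 2D Toda $\tau$-function of hypergeometric type \cite{OS}. Extending Okounkov's result on simple branching \cite{Ok}, Guay-Paquet and Harnad \cite{GH} showed that its power sum coefficients have two meanings: they count weighted paths in the Cayley graph of $S_n$, and weighted branched coverings of the sphere. Harnad \cite{H} worked out both interpretations when $G$ is the Macdonald kernel. In that construction the Macdonald parameters enter only through $G$. The series is still a sum of Schur functions, and the underlying algebra is still the center of the group algebra.

Deforming the Schur functions themselves is harder, since no group is then available. For Jack polynomials with parameter $1+b$, Chapuy and Do\l\k{e}ga \cite{CD} proved positivity in $b$ and gave an interpretation by non-orientable coverings. Ben Dali obtained the disconnected version \cite{B1} and the integrality of the structure constants \cite{B2}, Coulter and Do \cite{CoDo} gave a path model for monotone weights, and Mozgovoy \cite{Mo} gave a description by Hilbert schemes. For Macdonald polynomials, a deformed class algebra over $\Qb(q,t)$ was considered in \cite{Zh}. The deformed $\tau$-function was introduced by Ben Dali, Bonzom and Do\l\k{e}ga \cite{BBD}, who characterized it by differential equations. Ben Dali and D'Adderio \cite{BD} introduced the variables $b$ and $\gamma$, conjectured positivity in them for related power sum coefficients, and pointed out that no link between Macdonald polynomials and maps was known.

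Here both main theorems of \cite{H} are extended to the Macdonald $\tau$-function, for independent $q,t$ and arbitrary $G$. Section \ref{main} constructs an operator that takes the place of the Jucys-Murphy elements and is positive in a suitable basis. The interpretation by paths, and with it positivity, is Theorem \ref{paths}. The interpretation by coverings is Theorem \ref{covers}. Theorem \ref{nabla} evaluates the shortest paths to the identity, and Theorem \ref{integral} deduces that all pure $(q,t)$-Hurwitz numbers are integral. Positivity of each individual pure number is not claimed; it would contain the matchings-Jack conjecture of \cite{GJ}. The conjectures of \cite{BD} are also not settled here. Section \ref{examples} treats the classical, Jack and Hecke specializations and a relation to $(q,t)$-Catalan numbers.

\section{Macdonald $\tau$-functions and $(q,t)$-weighted Hurwitz numbers}
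\label{main}

\subsection{Macdonald polynomials and deformed power sums}

Our notation for symmetric functions follows \cite{Mac}. Let $\Lambda$ be the algebra of symmetric functions over $\Qb(q,t)$, with scalar product
\be
(p_\mu,p_\nu)_{(q,t)}=\delta_{\mu\nu}\,z_\mu\prod_i\frac{1-q^{\mu_i}}{1-t^{\mu_i}}.
\label{scalar}
\ee
The Macdonald polynomials $\{P_\lambda\}$ and $\{Q_\lambda\}$ are dual bases. The integral form $J_\lambda$ is a multiple of $P_\lambda$ with the specialization \cite[VI (8.8)]{Mac}
\be
J_\lambda\longmapsto\prod_{(i,j)\in\lambda}(t^{i-1}-aq^{j-1})
\qquad\text{under}\qquad p_k\longmapsto\frac{1-a^k}{1-t^k}.
\label{special}
\ee
The colength of a partition is $\ell^*(\mu)=|\mu|-\ell(\mu)$. As in \cite{BD}, put
\be
t=1+\gamma,\qquad q=1+\alpha\gamma,\qquad \alpha=1+b.
\ee
Then $b$ and $\gamma$ are algebraically independent, and $q,t,\alpha$ belong to the semiring
\be
R_+:=\Nb[b,\gamma,t^{-1}]\ \subset\ R:=\Zb[b,\gamma,q^{-1},t^{-1}].
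\ee

Define the {\em deformed power sums} $\pi_k$ by
\be
\pi(w):=1+\gamma\sum_{k\ge1}\pi_kw^k=\prod_i\frac{1-wx_i}{1-twx_i}
=\exp\sum_{k\ge1}\frac{t^k-1}{k}\,p_kw^k.
\label{pi}
\ee
Up to powers of $t$, they are the one-row Hall-Littlewood functions with parameter $t^{-1}$. With $[k]_t=1+t+\dots+t^{k-1}$,
\be
\pi_k=\sum_{|\rho|=k}\gamma^{\ell(\rho)-1}z_\rho^{-1}\prod_i[\rho_i]_t\,p_{\rho_i},
\label{pi_p}
\ee
so $\pi_k=p_k$ at $\gamma=0$. The products $\pi_\mu=\prod_i\pi_{\mu_i}$ form a basis of $\Lambda$, whose dual under (\ref{scalar}) is denoted $\{\pi^*_\mu\}$.

\subsection{Content products and class operators}

The {\em $(q,t)$-content} of a box is
\be
\kappa(i,j):=\frac{q^{j-1}t^{1-i}-1}{t-1}.
\ee
For a symmetric function $f$, let $f(\kappa)$ be the operator on $\Lambda$ that multiplies $P_\lambda$ by the value of $f$ on the contents of $\lambda$. Let $G(w)=1+\sum_{j\ge1}G_jw^j$ be a weight generating function. Its coefficients are treated as indeterminates adjoined to the scalars. We write $G_\lambda=\prod_iG_{\lambda_i}$, and also $G_j=e_j({\bf c})$ for a formal alphabet ${\bf c}$. Set
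\be
\Pi_G:=\sum_\lambda z^{|\lambda|}G_\lambda\,m_\lambda(\kappa)
=\sum_\lambda z^{|\lambda|}m_\lambda({\bf c})\,e_\lambda(\kappa).
\label{PiG}
\ee
Its eigenvalues are the content products $r^G_\lambda=\prod_{(i,j)\in\lambda}G(z\kappa(i,j))$. The Macdonald $\tau$-function is
\be
\tau^G({\bf x},{\bf y}):=\sum_\lambda r^G_\lambda\,P_\lambda({\bf x})Q_\lambda({\bf y})
=\sum_\mu(\Pi_G\pi_\mu)({\bf x})\,\pi^*_\mu({\bf y}),
\label{tau}
\ee
where the second equality holds because all pairs of dual bases have the same Cauchy kernel. Up to changes of variables, this is the series of \cite{BBD}.

For $|\lambda|=n$ and $n(\lambda)=\sum_i(i-1)\lambda_i$, define {\em central characters} $\phi_\lambda(\rho)$ by
\be
t^{-n(\lambda)}(1-t)^{-n}J_\lambda=\sum_{|\rho|=n}\phi_\lambda(\rho)\,\pi_\rho,
\label{phi}
\ee
and {\em class operators} on the degree $n$ part $\Lambda^n$ by $C_\rho P_\lambda=\phi_\lambda(\rho)P_\lambda$. These are linearly independent, since the matrix $(\phi_\lambda(\rho))$ is invertible. The {\em pure $(q,t)$-Hurwitz numbers} are the coefficients in
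\be
C_{\rho^{(1)}}\cdots C_{\rho^{(k)}}\,\pi_\mu=\sum_{|\nu|=n}H(\rho^{(1)},\dots,\rho^{(k)};\mu,\nu)\,\pi_\nu.
\label{pure}
\ee
With this choice of basis, Jucys' identity keeps its classical form.

\begin{lemma}
\label{jucys}
On $\Lambda^n$ we have $e_d(\kappa)=\sum_{\ell^*(\rho)=d}C_\rho$. In particular, $\phi_\lambda(1^n)=1$.
\end{lemma}

\begin{proof}
Put $a=1-\gamma v$ and specialize
\[
p_k\longmapsto\frac{1-a^k}{t^k-1}=a^k\,\frac{1-a^{-k}}{1-t^k}.
\]
Then $\pi(w)\mapsto(1-aw)/(1-w)$, so every $\pi_k$ is sent to $v$. By (\ref{special}) and homogeneity, $J_\lambda\mapsto\prod(at^{i-1}-q^{j-1})$. Hence (\ref{phi}) becomes
$\prod_{(i,j)\in\lambda}(v+\kappa(i,j))=\sum_\rho\phi_\lambda(\rho)v^{\ell(\rho)}$.
\end{proof}

\subsection{The $(q,t)$ Jucys-Murphy operator}

Let $V=\Lambda[u]=\Lambda\oplus uV$, with $\deg u=1$. Define $\Lambda$-linear maps $\partial:V\to V$ and $\Theta:uV\to\Lambda$ by
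\[
\partial1=0,\qquad\partial u^m=u^{m-1},\qquad\Theta u^m=\pi_m\qquad(m\ge1).
\]
Let $B:=\pi(\partial)$, and let $A$ be the algebra automorphism of $V$ given by
\[
Au=qu/t,\qquad Ap_k=p_k+(q^k-1)(u/t)^k.
\]
Both preserve degrees and are invertible. We set
\be
Z:=AB,\qquad\JJ:=(Z-1)/\gamma.
\ee
With the notation $\{k\}:=\sum_{i=1}^kq^{k-i}t^{-i}$, eq.~(\ref{pi}) gives
\be
A\pi(w)=\pi(w)\,\frac{(1-uw)(1-quw/t)}{(1-quw)(1-uw/t)}
=\pi(w)\Big(1+\alpha\gamma^2\sum_{k\ge1}\{k\}u^kw^k\Big).
\label{Api}
\ee
Explicitly, therefore,
\begin{align}
Bu^m&=u^m+\gamma\sum_{j=1}^m\pi_ju^{m-j},\label{cut}\\
Au^m&=\Big(1+b\gamma\sum_{j=1}^mq^{j-1}t^{-j}\Big)u^m,\label{twist}\\
A\pi_r&=\pi_r+\alpha\gamma\{r\}u^r+\alpha\gamma^2\sum_{l=1}^{r-1}\{r-l\}u^{r-l}\pi_l.\label{join}
\end{align}
It follows that $Z$ and $\JJ$ preserve $V_+:=R_+[u,\pi_1,\pi_2,\dots]$.

The operator $Z$ is a form of the Nazarov-Sklyanin Lax operator \cite{NS, Mi}, and is closely related to the operator $z_1$ of Carlsson and Mellit \cite{CM}. The next lemma is the counterpart of the catalytic variable formula of \cite{CD}; compare also the path operators of \cite{BBD}. We derive it from Cherednik operators, following the approach of \cite{NS}.

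\begin{lemma}
\label{conj}
The operator $\Pi_G$ extends to $V[[z]]$ in such a way that it commutes with $Z$ and $\Theta$, and $\Pi_Gu=uG(z\JJ)\Pi_G$. Consequently,
\be
\Pi_G(\pi_kf)=\Theta\big(uG(z\JJ)\big)^k\,\Pi_Gf,\qquad f\in\Lambda.
\label{creation}
\ee
\end{lemma}

\begin{proof}
On polynomials in $x_1,\dots,x_N$, let $K_i$ exchange $x_i$ and $x_{i+1}$, and let
\begin{align*}
T_i&=t+\frac{tx_i-x_{i+1}}{x_i-x_{i+1}}(K_i-1),&
\omega f&=f(qx_N,x_1,\dots,x_{N-1}),\\
Y_i&=t^{i-N}T_i\cdots T_{N-1}\,\omega\,T_1^{-1}\cdots T_{i-1}^{-1},&
\Phi&=x_NT_{N-1}^{-1}\cdots T_1^{-1}.
\end{align*}
We use the following standard facts \cite{Ch, BF}. The $Y_i$ commute. A symmetric polynomial in them commutes with every $T_j$, and acts on $P_\lambda(x_1,\dots,x_N)$ by evaluation at $Y_i=q^{\lambda_i}t^{1-i}$. Finally,
\be
Y_i\Phi=\Phi Y_{i+1}\quad(i<N),\qquad Y_N\Phi=q\,\Phi Y_1.
\label{raise}
\ee

Let $\hat E_0$ be the degree operator and $\hat E_r=(q^r-1)^{-1}\sum_i(Y_i^r-t^{r(1-i)})$ for $r\ge1$. The eigenvalue of $\hat E_r$ on $P_\lambda$ is $\sum_{(i,j)\in\lambda}(q^{j-1}t^{1-i})^r$. Put
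\[
U=T_1\cdots T_{N-1},\qquad\hat Z=U^{-1}Y_1U=t^{1-N}\omega U,\qquad
\hat\Theta=t^{-N}\sum_{j=1}^NT_j\cdots T_{N-1},
\]
where the term $j=N$ is the identity. The $\hat E_r$ commute with one another and with $U$, $\hat Z$ and $\hat\Theta$. Since $x_N=\Phi U$, eq.~(\ref{raise}) gives
\be
\hat E_r\,x_N=\Phi(\hat E_r+Y_1^r)U=x_N(\hat E_r+\hat Z^r).
\label{Ex}
\ee

Let $\iota$ be the homomorphism on $V$ that restricts symmetric functions to $N$ variables and sends $u$ to $tx_N$. It is injective in degrees less than $N$. From
\[
T_i\,\frac1{1-twx_{i+1}}=\frac{t}{1-twx_i}\cdot\frac{1-wx_{i+1}}{1-twx_{i+1}}
\]
we obtain, with $L_j=\prod_{i=j}^N t(1-wx_i)/(1-twx_i)$,
\be
T_j\cdots T_{N-1}\,\frac1{1-twx_N}=\frac{L_{j+1}}{1-twx_j}=\frac{L_j-L_{j+1}}{\gamma}.
\label{tele}
\ee
The $T_i$ commute with multiplication by symmetric polynomials. The sum of (\ref{tele}) over $j$ is $(t^N\pi(w)-1)/\gamma$, so $\hat\Theta\iota=\iota\Theta$ on $uV$. For $j=1$, the expression (\ref{tele}) equals $t^{N-1}\pi(w)/(1-wx_1)$, while
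\be
B\,\frac1{1-wu}=\frac{\pi(w)}{1-wu}.
\label{Bgen}
\ee
Since $\omega x_1=\iota Au$ and $\omega p_k=\iota Ap_k$, it follows that $\hat Z\iota=\iota Z$.

Now define $E_r$ on $\Lambda$ by the eigenvalues above, and on $uV$ by the recursion $E_ru=u(E_r+Z^r)$. By (\ref{Ex}) and induction on the degree, $\iota E_r=\hat E_r\iota$. Taking $N$ large shows that the $E_r$ commute with one another and with $Z$ and $\Theta$. The combinations $D_r=\gamma^{-r}\sum_s\binom rs(-1)^{r-s}E_s$ restrict to $p_r(\kappa)$ on $\Lambda$ and satisfy $D_ru=u(D_r+\JJ^r)$. If $\log G(w)=\sum_rl_rw^r$, the required extension is $\exp\sum_rl_rz^rD_r$. Eq.~(\ref{creation}) follows from $\pi_kf=\Theta u^kf$.
\end{proof}

For $G(w)=1+\gamma w$, the operator $\Pi_G$ is polynomial in $z$ in each degree. Setting $z=1$ gives an invertible operator $\nabla$ on $V$ that commutes with $Z$ and $\Theta$ and satisfies
\be
\nabla P_\lambda=\Big(\prod_{(i,j)\in\lambda}q^{j-1}t^{1-i}\Big)P_\lambda,\qquad\nabla u=uZ\nabla.
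\label{nab}
\ee

\subsection{The series $\tau^G$ as generating function for $(q,t)$-weighted double Hurwitz numbers}

We use perfect matchings of the points $1,\bar1,\dots,n,\bar n$, as in \cite{GJ}. Both $i$ and $\bar i$ have {\em label} $i$, and the bar is an involution. The union of two matchings $\mm,\mm'$ consists of even cycles, called {\em loops}. The {\em size} of a loop is half its length, and the sizes form a partition $\type(\mm,\mm')$ of $n$.

A permutation $h$ is identified with the matching $\{\{i,\overline{h(i)}\}\}_{i=1}^n$. Write $\epsilon$ for the identity, and
\[
\delta_\mu=(1\ \cdots\ \mu_1)(\mu_1+1\ \cdots\ \mu_1+\mu_2)\cdots.
\]
The type of a single matching $\mm$ means $\type(\mm,\epsilon)$. For a permutation this is its cycle type.

A {\em step of level $k$} is a transposition $(a\ \bar k)$, where $a$ is a point with label less than $k$. Steps act on matchings by permuting the points. A step is {\em ordinary} if it has the form $(\bar i\ \bar k)$, in which case it acts on permutations as left multiplication by $(i\ k)$.

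\subsubsection{Combinatorial $(q,t)$-weighted Hurwitz numbers}

Suppose $\mm$ is obtained from $\delta_\mu$ by steps of level at most $k$. Let $k'$ be the last element of the cycle of $\delta_\mu$ containing $k$. The edges $\{i,\overline{i+1}\}$ with $k\le i<k'$ have not been touched, nor have the later cycles. The loop of $\mm\cup\epsilon$ through $\bar k$ therefore visits, in order,
\[
\bar k,\ a_1,\bar a_1,\ \dots,\ a_m,\bar a_m,\ k',\overline{k'},\ \dots,\ k,
\]
where the $a_j$ have labels less than $k$. We call $a_1\cdots a_m$ the {\em active word}. The other labels less than $k$ lie in the {\em passive loops}. A passive loop of size $r$ has $2r$ {\em readings} $c_1\cdots c_r$, one for each way of traversing it as $c_1,\bar c_1,\dots,c_r,\bar c_r$. Each of the $2k-2$ steps of level $k$ is of one of three kinds.
\begin{itemize}
\item The {\em cut} $(\bar a_j\ \bar k)$ at position $j$ removes the prefix $a_1\cdots a_j$ and makes it a passive loop.
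\item The {\em twist} $(a_j\ \bar k)$ at position $j$ replaces the prefix $a_1\cdots a_{j-1}$ by $\bar a_{j-1}\cdots\bar a_1$.
\item The {\em join} $(\bar c_r\ \bar k)$ removes a passive loop and puts its reading $c_1\cdots c_r$ in front of the active word.
\end{itemize}

\begin{definition}
\label{move}
{\em Moves.} A move of level $k$ is a nonempty sequence of steps of level $k$, made in three stages.
\begin{enumerate}
\item[(i)] At most one cut, with weight $1$.
\item[(ii)] At most one twist, with weight $bq^{j-1}t^{-j}$ if it is at position $j$.
\item[(iii)] The loops that are passive after (ii) are considered in increasing order of their largest labels. Each is either left alone or joined, in any of its readings $c_1\cdots c_r$. If $c_i$ carries the largest label, the join may be followed at once by a cut at a position $1\le l<i$; we put $l=0$ if it is not. The weight is $q^{r-i}t^{l-i}$, multiplied by $b$ if $c_i$ is barred.
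\end{enumerate}
A move with $s$ steps has weight $\gamma^{s-1}$ times the product of these weights.
\end{definition}

Every single step is a move, and at $\gamma=0$ only these survive. Their weights are then $1$ or $b$, as in \cite{CD, CoDo}.

\begin{definition}
{\em Paths and signatures.} A path is a sequence of moves of weakly increasing levels, applied successively starting from $\delta_\mu$. Its weight is the product of the weights of its moves. Its signature is the partition whose parts are the numbers of moves at the various levels.
\end{definition}

Let $m^\lambda_{\mu\nu}\in R_+$ be the total weight of the finitely many paths of signature $\lambda$ from $\delta_\mu$ to a matching of type $\nu$, and put
\be
F^d_G(\mu,\nu):=\sum_{|\lambda|=d}G_\lambda\,m^\lambda_{\mu\nu}.
\ee

\begin{theorem}
\label{paths}
For every weight generating function $G$,
\be
\tau^G({\bf x},{\bf y})=\sum_{d=0}^\infty z^d\sum_{|\mu|=|\nu|}F^d_G(\mu,\nu)\,\pi_\nu({\bf x})\,\pi^*_\mu({\bf y}).
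\label{expansion}
\ee
Equivalently, $m_\lambda(\kappa)\pi_\mu=\sum_\nu m^\lambda_{\mu\nu}\pi_\nu$. In particular, the coefficients in (\ref{expansion}) are polynomials in $b,\gamma,t^{-1},G_1,G_2,\dots$ with nonnegative integer coefficients.
\end{theorem}

\begin{proof}
At a given level, record a matching by the monomial $u^m\pi_{r_1}\pi_{r_2}\cdots$, where $m$ is the length of the active word and the $r_i$ are the sizes of the passive loops. For the moment give every step a factor $\gamma$, and allow the empty sequence in Definition \ref{move}.

Summing over stage (i) applies $B$, by (\ref{cut}). Summing over stage (ii) applies $A$ to the power of $u$, by (\ref{twist}). The choices in stage (iii) are independent for different loops. For a loop of size $r$ and each position $i$, exactly two readings have the largest label at $i$, once barred and once unbarred. For fixed $l$ the weights thus add up to
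\[
(1+b)\sum_{i=l+1}^rq^{r-i}t^{l-i}=\alpha\{r-l\}.
\]
The active word gains $r-l$ letters, and a passive loop of size $l$ is left if $l>0$. By (\ref{join}), stage (iii) applies $A$ to each factor $\pi_r$. The three stages together give $AB=Z$. Removing the empty sequence and one factor $\gamma$, we see that the sum over moves is $\JJ$.

The sum over all sequences of moves at one level, with a factor $z^jG_j$ for $j$ moves, is therefore $G(z\JJ)$. At the first element of a cycle of $\delta_\mu$, the active word is empty. If $k<k'$, passing to level $k+1$ changes the active word to $k\,a_1\cdots a_m$, which multiplies the monomial by $u$. If $k=k'$, the loop through $\bar k$ becomes passive with size $m+1$, which applies $\Theta u$. Hence
\[
\sum_{d,\nu}z^dF^d_G(\mu,\nu)\,\pi_\nu
=\Theta\big(uG(z\JJ)\big)^{\mu_{\ell(\mu)}}\cdots\,\Theta\big(uG(z\JJ)\big)^{\mu_1}\,1.
\]
By (\ref{creation}) this is $\Pi_G\pi_\mu$, and the result follows from (\ref{PiG}) and (\ref{tau}).
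\end{proof}

\subsubsection{Enumerative geometrical $(q,t)$-weighted Hurwitz numbers}

We recall the generalized branched coverings of \cite{CD}, encoded by matchings as in \cite{B1}. Given a cyclic sequence of matchings $(\nn_{-1},\nn_0,\dots,\nn_L)$, divide the equator of the sphere into $L+2$ arcs. Take $2n$ copies of the upper hemisphere, indexed by the points, and glue them in pairs along the $i$th arc as prescribed by $\nn_i$. This produces a closed surface, possibly disconnected or non-orientable, with a map to the hemisphere. The ramification profile between consecutive arcs is the type of the corresponding pair of matchings. If all the $\nn_i$ are permutations, we call the covering {\em ordinary}. Reflecting the barred copies to the lower hemisphere then gives a usual $n$-sheeted branched covering of the sphere.

Let $\lambda$ have length $\ell$ and let ${\bf e}\in\Nb^\ell$. Denote by $\Cov_{\lambda,{\bf e}}(\mu,\nu)$ the set of sequences with
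\[
L=\ell+|{\bf e}|,\qquad\nn_{-1}=\delta_\mu,\qquad\nn_0=\epsilon,\qquad\type(\nn_L,\delta_\mu)=\nu,
\]
such that the profiles $\type(\nn_{i-1},\nn_i)$, $1\le i\le L$, have colengths
\[
\lambda_1,\underbrace{1,\dots,1}_{e_1},\ \dots,\ \lambda_\ell,\underbrace{1,\dots,1}_{e_\ell}.
\]
Thus the branch point of colength $\lambda_i$ is accompanied by $e_i$ extra simple ones. Counting cells gives the Euler characteristic
\be
\chi=\ell(\mu)+\ell(\nu)-|\lambda|-|{\bf e}|.
\ee

To pass from paths to coverings we need two elementary facts.

(a) Every matching is uniquely of the form $\sigma\epsilon$, where $\sigma$ is a product of steps whose levels strictly decrease from left to right. The number of factors is the colength of its type, and it is a permutation exactly when all factors are ordinary. Indeed, if $n$ is matched with $\bar n$, no factor has level $n$. If $n$ is matched with $a\ne\bar n$, the first factor must be $(a\ \bar n)$, and it merges the loop $\{n,\bar n\}$ with another. Induction on $n$ completes the argument.

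(b) Two adjacent steps of different levels can be exchanged without changing their product, by keeping the one of lower level and conjugating the other by it. This operation is invertible and preserves levels. Both steps are ordinary afterwards if and only if both were ordinary before.

A {\em $\lambda$-coloured path} is a path whose moves carry colours $1,\dots,\ell$, strictly increasing within each level, with colour $i$ used $\lambda_i$ times. Call the first step of a move {\em leading}, and let $e_i$ be the number of non-leading steps of colour $i$. Let $\theta_1,\dots,\theta_r$ be all the steps, in the order performed.

Using (b), always on the leftmost misplaced pair, rearrange the product $\theta_1\cdots\theta_r$ by increasing colour. Within each colour put first the leading steps, by decreasing level, and then the others in their original order. Steps of equal level are already in the required order, so they never need to be exchanged. Group the leading steps of each colour into one factor, and let each other step be a factor by itself. This gives
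\[
\theta_1\cdots\theta_r=\sigma_1\cdots\sigma_L,\qquad\nn_i:=\sigma_1\cdots\sigma_i\,\epsilon.
\]
We have $\type(\nn_{i-1},\nn_i)=\type(\epsilon,\sigma_i\epsilon)$ and $\type(\nn_L,\delta_\mu)=\type(\epsilon,\theta_r\cdots\theta_1\delta_\mu)$. By (a), a path ending in type $\nu$ therefore yields an element $\mathcal C$ of $\Cov_{\lambda,{\bf e}}(\mu,\nu)$. Define $W(\mathcal C)$ as the total weight of the $\lambda$-coloured paths that yield ${\bf e}$ and $\mathcal C$, with their common factor $\gamma^{|{\bf e}|}$ omitted. It is a sum, possibly empty, of monomials in $b,q,t^{-1}$.

\begin{theorem}
\label{covers}
The combinatorial $(q,t)$-weighted Hurwitz numbers satisfy
\be
F^d_G(\mu,\nu)=\sum_{|\lambda|=d}m_\lambda({\bf c})\,H_\lambda(\mu,\nu),
\label{FH}
\ee
where
\be
H_\lambda(\mu,\nu):=\sum_{\ell^*(\rho^{(i)})=\lambda_i}H(\rho^{(1)},\dots,\rho^{(\ell)};\mu,\nu)
=\sum_{{\bf e}\in\Nb^\ell}\gamma^{|{\bf e}|}\sum_{\mathcal C\in\Cov_{\lambda,{\bf e}}(\mu,\nu)}W(\mathcal C).
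\label{Hcov}
\ee
The weight $W(\mathcal C)$ vanishes at $b=0$ unless $\mathcal C$ is ordinary. For ${\bf e}=0$, every covering has as its weight a single monomial $b^\vartheta q^it^{-j}$, and $\vartheta=0$ if and only if the covering is ordinary.
\end{theorem}

\begin{proof}
By Lemma \ref{jucys} and (\ref{pure}), $H_\lambda(\mu,\nu)$ is the coefficient of $\pi_\nu$ in $e_\lambda(\kappa)\pi_\mu$. Eq.~(\ref{FH}) then follows from (\ref{PiG}) and Theorem \ref{paths}. In particular, $H_\lambda(\mu,\nu)$ is the coefficient of ${\bf c}^\lambda$ in $F^d_G(\mu,\nu)$. A level with $j$ moves contributes $G_j=e_j({\bf c})$ to $F^d_G(\mu,\nu)$, and this is the sum over the strictly increasing colourings of those moves. So $H_\lambda(\mu,\nu)$ is the total weight of the $\lambda$-coloured paths, which proves (\ref{Hcov}).

While the current matching is a permutation, the active word is unbarred and each reading is wholly barred or wholly unbarred. The ordinary steps are then the cuts and the joins with unbarred reading, which are exactly the steps without a factor $b$. Hence a path has no factor $b$ if and only if all its steps are ordinary. By (a) and (b), this happens if and only if its covering is ordinary.

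When ${\bf e}=0$, all moves are single steps. A coloured path is then a set of pairs (level, colour) together with an arbitrary step of the given level for each pair. For a fixed set of pairs the rearrangement is a fixed sequence of exchanges, so it is bijective by (b). By (a), applied successively for $i=1,\dots,\ell$, each sequence $(\nn_i)$ comes from a unique sequence $(\sigma_i)$. Every covering thus comes from exactly one coloured path.
\end{proof}

\subsubsection{Connected numbers and power sum expansions}

Positivity survives on taking logarithms. After one application of $\nabla$, it also holds in the undeformed power sums.

\begin{proposition}
\label{connected}
{\rm(i)} Let $\FF=\alpha\log\big(\Pi_G\exp(\alpha^{-1}\sum_ks_k\pi_k)\big)$, with indeterminates $s_1,s_2,\dots$. In every partial derivative of $\FF$ at ${\bf s}=0$, the coefficient of $z^d\pi_\nu$ lies in $R_+[G_1,G_2,\dots]$.

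{\rm(ii)} Let $\nabla$ act in the variables ${\bf x}$. The coefficient of $z^dp_\nu({\bf x})p_\mu({\bf y})$ in $\nabla\tau^G$, multiplied by $\prod_i\big((q^{\mu_i}-1)/\gamma\big)$, is a polynomial in $b,\gamma,t^{-1},G_1,G_2,\dots$ with nonnegative rational coefficients.
\end{proposition}

\begin{proof}
(i) Put $\mathcal D=(A\FF-\FF)/(\alpha\gamma)$, so that $e^{-\FF/\alpha}Ze^{\FF/\alpha}=e^{\gamma\mathcal D}Z$. By (\ref{creation}),
\be
\frac{\partial\FF}{\partial s_k}=\Theta\big(uG(z\tilde\JJ)\big)^k\,1,\qquad
\tilde\JJ=\JJ+\sum_{j\ge1}\gamma^{j-1}\frac{\mathcal D^j}{j!}\,Z.
\label{Frec}
\ee
Call a series in ${\bf s}$ positive to order $r$ if its derivatives of order at most $r$ at ${\bf s}=0$ lie in $V_+[G_1,G_2,\dots][[z]]$. Since $\FF$ vanishes at ${\bf s}=0$, it is positive to order $0$. If it is positive to order $r$, so is $\mathcal D$, by (\ref{join}). So is $\mathcal D^j/j!$, whose derivatives at ${\bf s}=0$ are sums, over set partitions, of products of derivatives of $\mathcal D$. Then (\ref{Frec}) shows that $\FF$ is positive to order $r+1$.

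(ii) We use the following form of an identity of Negu\c t \cite{Ne}:
\be
[k]_t\,p_kf=\sum_{j=0}^{k-1}(q/t)^j\,\Theta\,uZ^{-1}u^jZu^{k-1-j}f,\qquad f\in\Lambda.
\label{negut}
\ee
To prove it, note that $(q/t)^jZ^{-1}u^jZ=B^{-1}u^jB$ is $\Lambda$-linear, so we may take $f=1$. Multiply the right side by $w^{k-1}$ and sum over $k$. By (\ref{Bgen}) the result is
\[
\pi(w)\,\Theta uB^{-1}\frac1{(1-wu)^2}
=\pi(w)\,\frac{d}{dw}\,\Theta uB^{-1}\frac{w}{1-wu}
=\pi(w)\,\frac{d}{dw}\,\frac{1-\pi(w)^{-1}}{\gamma}
=\frac{\pi'(w)}{\gamma\,\pi(w)},
\]
and this equals $\sum_k[k]_tp_kw^{k-1}$, as required.

Conjugating (\ref{negut}) by $\nabla\Pi_G$ replaces each $u$ by $uG(z\JJ)Z$, and the leftmost such factor cancels $Z^{-1}$. Hence $\nabla\Pi_G\prod_i[\mu_i]_tp_{\mu_i}$ lies in $V_+[G_1,G_2,\dots][[z]]$. It remains to write the Cauchy kernel in power sums using (\ref{scalar}), and to apply (\ref{pi_p}).
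\end{proof}

\subsection{Shortest paths and integrality of the pure Hurwitz numbers}

Let $\mu^-$ be obtained from $\mu$ by subtracting $1$ from every part, so that $|\mu^-|=\ell^*(\mu)$. Put $\eta_0=1$, $\eta_j=\gamma\pi_j$ and $\eta_\lambda=\prod_i\eta_{\lambda_i}$. The proof of the next theorem conjugates a translation by $\nabla$, a device suggested by the five-term relation of \cite{GM}.

\begin{theorem}
\label{nabla}
Let $|\mu|=n$. Then $m^\lambda_{\mu,(1^n)}=0$ for $|\lambda|<\ell^*(\mu)$, and
\be
\nabla\eta_{\mu^-}=\sum_{|\lambda|=\ell^*(\mu)}m^\lambda_{\mu,(1^n)}\,\eta_\lambda.
\label{short}
\ee
\end{theorem}

\begin{proof}
A cut, a twist and a join change the number of loops by $1$, $0$ and $-1$, respectively. A move therefore adds at most one loop. It adds exactly one if and only if stage (i) contains a cut and every join is followed by a cut. Call such moves {\em tight}. A path from $\delta_\mu$ to $\epsilon$ has at least $d:=\ell^*(\mu)$ moves, with equality exactly when all are tight.

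Now record a matching by $u^m\eta_{r_1-1}\eta_{r_2-1}\cdots$, in the notation of the proof of Theorem \ref{paths}. The compulsory first cut sends $u^m$ to $\sum_{j=1}^m\eta_{j-1}u^{m-j}=B\partial u^m$. Stage (ii) applies $A$ to the power of $u$, as before. Stage (iii) replaces $\eta_{r-1}$ by
\[
\eta_{r-1}+\alpha\gamma^2\sum_{l=1}^{r-1}\{r-l\}u^{r-l}\eta_{l-1},
\]
which is $A\eta_{r-1}$ by (\ref{Api}). The sum over tight moves is thus $Z\partial$. At the end of a cycle of $\delta_\mu$ we apply the $\Lambda$-linear map $\Theta_0:u^m\mapsto\eta_m$, $m\ge0$. The final matching is $\epsilon$ exactly when its monomial is $1$. So $F^d_G(\mu,(1^n))$ is the constant term of
\be
\mathcal B_{\mu_{\ell(\mu)}-1}\cdots\mathcal B_{\mu_1-1}\,1,\qquad
\mathcal B_k:=\Theta_0\,G(Z\partial)\big(uG(Z\partial)\big)^k.
\label{tight}
\ee
All sums are finite, because $Z\partial$ lowers the degree.

Let $\TT$ be the algebra automorphism of $V$ that fixes $u$ and sends $\pi(w)$ to $G(w)\pi(w)$. It shifts each $p_k$ by a scalar, so it commutes with $A$ and $\partial$. Since $B=\pi(\partial)$ and $\Theta_0f=(Bf)|_{u=0}$,
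\[
\TT Z\TT^{-1}=ZG(\partial),\qquad\TT\Theta_0\TT^{-1}=\Theta_0G(\partial).
\]
The operator $\nabla$ commutes with $\Theta_0$, which is the identity on $\Lambda$ and $\gamma\Theta$ on $uV$. Also $\nabla^{-1}\partial\nabla=Z\partial$: both sides vanish on $\Lambda$, and both send $uf$ to $Zf$, by (\ref{nab}). Hence $X:=\nabla^{-1}\TT\nabla$ satisfies
\[
XuX^{-1}=\nabla^{-1}\,uZG(\partial)\,\nabla=uG(Z\partial),\qquad
X\Theta_0X^{-1}=\Theta_0G(Z\partial).
\]
On $\Lambda$, multiplication by $\eta_k$ is $\Theta_0u^k$, so $\mathcal B_k=X\eta_kX^{-1}$ there. As $X1=1$, the expression (\ref{tight}) equals $\nabla^{-1}\TT\nabla\eta_{\mu^-}$. Its constant term is that of $\TT\nabla\eta_{\mu^-}$, which is obtained from $\nabla\eta_{\mu^-}$ by substituting $\eta_j=G_j$. Comparing coefficients of $G_\lambda$ gives (\ref{short}).
\end{proof}

We can now apply the triangularity argument of Farahat and Higman \cite{FaH}, which was used for Jack polynomials in \cite{B2}.

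\begin{theorem}
\label{integral}
As sets of operators on $\Lambda^n$,
\be
\bigoplus_{|\rho|=n}R\,C_\rho=\{f(\kappa):\ f\text{ a symmetric polynomial with coefficients in }R\}.
\ee
In particular, the left side is a ring, and all the pure $(q,t)$-Hurwitz numbers (\ref{pure}) belong to $R=\Zb[b,\gamma,q^{-1},t^{-1}]$.
\end{theorem}

\begin{proof}
Apply $m_\lambda(\kappa)$ to each of the eigenvectors (\ref{phi}) and take the coefficient of $\pi_{(1^n)}$. By Theorem \ref{paths} and Lemma \ref{jucys},
\be
m_\lambda(\kappa)=\sum_{|\mu|=n}m^\lambda_{\mu,(1^n)}\,C_\mu.
\label{mC}
\ee
This proves that the right side is contained in the left.

Write $\nabla\eta_\xi=\sum_\lambda M_{\lambda\xi}\eta_\lambda$, where $\lambda$ and $\xi$ run over all partitions of $d$. Every $\xi$ equals $\mu^-$ for some partition $\mu$, so $M$ has entries in $R$ by Theorem \ref{nabla}. By (\ref{nab}), $\det M$ is a monomial in $q$ and $t^{-1}$. Hence $M$ is invertible over $R$. Let $|\rho|=n$ and $\ell^*(\rho)=d$. The map $\mu\mapsto\mu^-$ is injective on partitions of $n$, so (\ref{mC}) and Theorem \ref{nabla} give
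\[
\sum_{|\lambda|=d}(M^{-1})_{\rho^-\lambda}\,m_\lambda(\kappa)\ \in\ C_\rho+\sum_{\ell^*(\mu)<d}R\,C_\mu.
\]
The opposite inclusion follows by induction on $d$. Finally, Theorem \ref{paths} now shows that the matrix of each $C_\rho$ in the basis $\{\pi_\mu\}$ has entries in $R$.
\end{proof}

\section{Specializations, limits and examples}
\label{examples}

The Hurwitz numbers above have coefficients in $R$, so either $b$ or $\gamma$ may be set equal to zero.

\subsection{Classical and quantum weighted Hurwitz numbers ($b=\gamma=0$)}

Here $P_\lambda=Q_\lambda=s_\lambda$, $\kappa(i,j)=j-i$, $\pi_\mu=p_\mu$ and $\pi^*_\mu=p_\mu/z_\mu$. The $C_\rho$ correspond to the conjugacy class sums, and (\ref{pure}) gives $z_\mu$ times the usual Hurwitz numbers. Only single ordinary steps survive, each with weight $1$. Theorems \ref{paths} and \ref{covers} become the two interpretations of \cite{GH}.

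The weight used in \cite{H} is
\[
G(w)=\prod_i\prod_{k\ge0}\frac{1-t_0q_0^ka_iw}{1-q_0^ka_iw},
\]
whose parameters we write as $(q_0,t_0,{\bf a})$ because they are independent of $(q,t)$. For this $G$ and $b=\gamma=0$, Theorem \ref{paths} is \cite[Theorem 2.2]{H}. For all $(q,t)$, Lemma \ref{jucys} gives
\[
\Pi_G=\prod_i\prod_{k\ge0}
\frac{\sum_\rho(-zt_0q_0^ka_i)^{\ell^*(\rho)}C_\rho}{\sum_\rho(-zq_0^ka_i)^{\ell^*(\rho)}C_\rho}.
\]
The geometrical formula \cite[Theorem 2.5]{H} is obtained by expanding this product at $b=\gamma=0$. The same expansion applies for all $(q,t)$, with the numbers (\ref{pure}) in place of the classical ones.

\subsection{Jack polynomials ($\gamma=0$)}

The scalar product (\ref{scalar}) becomes the Jack scalar product with parameter $\alpha$, and $\kappa(i,j)=\alpha(j-1)-(i-1)$. Only ${\bf e}=0$ contributes to (\ref{Hcov}), which becomes the marginal sum theorem of \cite{B1}. With $s_k=p_k({\bf y})/k$ we have $\FF=\alpha\log\tau^G$, so Proposition \ref{connected}(i) gives the $b$-positivity of \cite{CD}. Theorem \ref{integral} gives the integrality theorem of \cite{B2}.

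\subsection{Hecke algebras ($b=0$)}

For $q=t$ the series (\ref{tau}) is again a hypergeometric 2D Toda $\tau$-function. The contents $(t^{j-i}-1)/(t-1)$ are the eigenvalues of the Jucys-Murphy elements of the Hecke algebra of $S_n$. Ram's formula \cite{Ra} for its characters reads $\pi_\mu=\sum_\lambda\chi_\lambda(T_{\delta_\mu})s_\lambda$.

The left side of (\ref{phi}) is now $c_\lambda s_\lambda$, where $c_\lambda$ is the Schur element, and the canonical trace is $\mathrm{tr}=\sum_\lambda\chi_\lambda/c_\lambda$. The central element $\Gamma_\rho$ with eigenvalues $\phi_\lambda(\rho)$ therefore satisfies $\mathrm{tr}(\Gamma_\rho T_{\delta_\mu})=\delta_{\rho\mu}$. This characterizes the Geck-Rouquier basis \cite{GR}. Theorem \ref{integral} thus specializes to the theorem of Francis and Graham \cite{FG} that the center over $\Zb[t,t^{-1}]$ consists of the symmetric polynomials in the Jucys-Murphy elements.

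\subsection{Diagonal harmonics and $(q,t)$-Catalan numbers}

The algebra isomorphism $\eta_j\mapsto e_j$ sends $p_k$ to $(-1)^kp_k/(1-t^k)$. It carries $J_\lambda$ to a multiple of the modified Macdonald polynomial with parameters $(q,t^{-1})$, and hence carries (\ref{nab}) to the usual operator $\nabla_{q,t^{-1}}$ of \cite{BGHT}. Theorem \ref{nabla} becomes
\be
F^{\ell^*(\mu)}_G(\mu,(1^{|\mu|}))=\big(\nabla_{q,t^{-1}}\,e_{\mu^-}\big)({\bf c}).
\ee
For $\mu=(n+1)$, the right side is the bigraded Frobenius series of the diagonal harmonics of $S_n$ \cite{Ha}. For the monotone weight $G(w)=1/(1-w)$ all $G_j$ equal $1$, and it reduces to the Hall scalar product $\langle\nabla_{q,t^{-1}}e_n,e_n\rangle$. This is the Garsia-Haiman Catalan number $C_n(q,t^{-1})$. It deforms the Catalan number that counts the shortest monotone factorizations of a long cycle \cite{MN}. The Hecke algebra case of these long cycle counts was treated in \cite{BBG}.

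\subsection{Two sheets}

For $n=2$ there are four moves from $\delta_{(2)}$: a cut of weight $1$, a twist of weight $b/t$, and a cut followed by either of two joins, of weights $\gamma/t$ and $b\gamma/t$. From the identity there are two joins, of weights $1/t$ and $b/t$. So
\[
C_{(2)}\,\pi_2=\pi_1^2+\frac{b+\alpha\gamma}{t}\,\pi_2,\qquad
C_{(2)}\,\pi_1^2=\frac{\alpha}{t}\,\pi_2.
\]
The eigenvalues are $\alpha=\kappa(1,2)$ and $-t^{-1}=\kappa(2,1)$, in agreement with Theorem \ref{paths}.

\end{document}
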